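# The Anderson–Mirković formula and Berenstein–Zelevinsky data for all symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito gave an explicit crystal isomorphism onto the Berenstein–Zelevinsky (BZ) data of type $A$, a quiver interpretation of these data, and a proof of the Anderson–Mirković (AM) formula. We give an explicit isomorphism and an exact AM formula for every symmetrizable Kac–Moody algebra, and a quiver interpretation in every symmetric type. We show that the original AM conjecture holds precisely in type $A$ and in rank two, which settles the open types $D$ and $E$. We also answer a question of Muthiah on double MV cycles.

## 1. Introduction

Let $\mathfrak g$ be an indecomposable symmetrizable complex Kac–Moody algebra, with generators $e_i,f_i,h_i$ $(1\le i\le n)$, simple roots $\alpha_i$, fundamental weights $\Lambda_i$ and Weyl group $W$. For $\lambda\in P_+=\sum\mathbb N\Lambda_i$, let $V(\lambda)$ and $V(-\lambda)$ be the irreducible highest and lowest weight modules. We write $v_\gamma$ for an extremal vector of weight $\gamma$.

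Let $B$ be the crystal $B(\infty)$ of the Langlands dual of $\mathfrak g$, with highest element $1$ and Kashiwara involution $*$. Put $\nu(b)=-\operatorname{wt}b\in\sum\mathbb Nh_i$. Then $\varphi_i(b)=\varepsilon_i(b)-\langle\nu(b),\alpha_i\rangle$, and likewise for $\varphi_i^*$.

### Previous results

In finite type, $b$ is encoded by its Mirković–Vilonen (MV) polytope, or by its BZ datum $(M_\gamma)$, indexed by the chamber weights $\gamma\in\bigcup W\Lambda_i$ [K1]. Let $M'$ be the datum of $\tilde f_jb$, and put $m=\langle h_j,\gamma\rangle$ and $c=M_{\Lambda_j}-M_{s_j\Lambda_j}-1$. The AM formula is
$$M'_\gamma=M_\gamma\quad(m\le0),\qquad M'_\gamma=\min\{M_\gamma,\ M_{s_j\gamma}+mc\}\quad(m>0).\tag{AM}$$
It implies the AM conjecture, a statement about polytopes recalled in §4.

* Kamnitzer [K2] proved (AM) in type $A$ and disproved the conjecture for $\mathfrak{sp}_6$. Saito [S2] obtained the type $A$ results described above. Naito and Sagaki [NS] found modified formulas in types $B$ and $C$.
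* Jiang and Sheng [JS] proved, in all finite types, the inequality $\le$ in (AM), with equality for $m=1$. They showed that (AM) can fail in $D_4$, but left the conjecture open in types $D$ and $E$.
* Naito, Sagaki and Saito [NSS] and Muthiah [Mu] constructed BZ data in affine type $A$. Muthiah asked whether double MV cycles in all types are determined by valuations on vectors of fundamental representations. He noted that extremal vectors do not suffice.
* Baumann and Kamnitzer [BK] expressed the $M_\gamma$ as dimensions of Hom spaces in types $ADE$. Decorated MV polytopes beyond finite type were constructed in [BKT, TW].

### New results

A *valuation* on an integrable $\mathfrak g$-module $V$ is a function $M$ from weight vectors to $\mathbb Z\cup\{\infty\}$ that is infinite exactly at $0$, is invariant under nonzero scalars, and satisfies $M(u+v)\ge\min\{M(u),M(v)\}$ on each weight space.

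**Theorem A (exact AM formula).** On every integrable module there is a unique family of valuations $(M_b)_{b\in B}$ such that $M_1(v)=0$ for $v\ne0$ and
$$M_{\tilde f_ib}(v)=\min_{k\ge0}\{M_b(f_i^kv)+k(\varphi_i(b)-1)\}.\tag1$$
The valuations $N_b(v)=M_b(v)+\langle\nu(b),\operatorname{wt}v\rangle$ satisfy
$$N_{\tilde f_i^*b}(v)=\min_{k\ge0}\{N_b(e_i^kv)+k(\varphi_i^*(b)-1)\}.\tag2$$
Moreover $\varphi_i(b)=M_b(v_{\Lambda_i})-M_b(v_{s_i\Lambda_i})$. In finite type, $(M_b(v_\gamma))_\gamma$ is the BZ datum of $b$.

Iterating (1) gives a closed formula. Take any expression $b=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_r}^{a_r}1$, and put $b_s=\tilde f_{i_s}^{a_s}\cdots\tilde f_{i_r}^{a_r}1$ and $c_s=\varphi_{i_s}(b_s)$. Then
$$M_b(v)=\min\Big\{\sum_sk_sc_s\ :\ f_{i_r}^{k_r}\cdots f_{i_1}^{k_1}v\ne0\Big\}.\tag3$$
By (2), the same formula with $e$ in place of $f$ computes $N_{b^*}$. Thus the Chevalley involution exchanges $M_b$ and $N_{b^*}$. In type $A$, the restriction of $N_b$ to the fundamental modules is Saito's $e$-BZ datum.

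**Theorem B.** For $\mathfrak g$ of finite type, the AM conjecture holds if and only if $\mathfrak g$ has type $A$ or rank two.

**Theorem C.**

1. The restrictions of $M_b$ to the modules $V(\Lambda_i)$ determine $b$. Hence the valuations generated from $M_1$ by (1) form a realization of $B$.
2. If $\mathfrak g$ is not of finite type, the restriction of $N_b$ to any single $V(\lambda)$ with $0\ne\lambda\in P_+$ determines $b$.

This answers Muthiah's question affirmatively, and shows that the basic representation alone suffices (Corollary 6).

Now suppose that the Cartan matrix is symmetric. Let $Z_b$ be the component of Lusztig's nilpotent variety attached to $b$ [KS]. A finite-dimensional nilpotent module $X$ over the preprojective algebra defines a vector $v_X\in V(\lambda)$ for suitable $\lambda$ (§6). Let $\hom(X,Z_b)$ be the generic dimension of $\operatorname{Hom}(X,T)$ for $T\in Z_b$. Let $d(X)$ be the dimension of the variety of composition series of $X$.

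**Theorem D.** For all $X$ and $b$,
$$0\le\hom(X,Z_b)+N_{b^*}(v_X)\le d(X).$$
Consequently $N_{b^*}(v_X)=-\lim_{m\to\infty}\frac1m\hom(X,Z_{b^{[m]}})$, where $b^{[m]}$ is Kashiwara's $m$-fold dilation of $b$.

The modules attached to chamber weights of type $A$ have $d(X)=0$. This recovers Saito's quiver formula, in the Hom form of [BK]. In general an error term is necessary (§6).

**Sources and scope.** Formula (1) is suggested by Kamnitzer's valuations and by the description of crystal operators on MV cycles in [BG, Mu]. In finite type it can be extracted from [BG], and (3) is a minimum over the $\mathbf i$-trails of Berenstein and Zelevinsky. For highest weight modules in untwisted affine type, (2) can be extracted from [Mu]. Our proof uses no affine Grassmannian and works in all symmetrizable types. We do not characterize the $M_b$ by Plücker-type relations.

## 2. Proof of Theorem A: existence

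Put $\kappa_i(b)=\varphi_i(b)+\varepsilon_i^*(b)$. We use the following standard facts ([Ka2, KS]; see [TW, §1]).

* **(B1)** $\kappa_i(b)\ge0$. If $\kappa_i(b)=0$, then $\tilde f_ib=\tilde f_i^*b$.
* **(B2)** If $i\ne j$ or $\kappa_i(b)\ge1$, then $\varepsilon_i(\tilde f_j^*b)=\varepsilon_i(b)$ and $\varepsilon_j^*(\tilde f_ib)=\varepsilon_j^*(b)$.
* **(B3)** If $i\ne j$ or $\kappa_i(b)\ge2$, then $\tilde f_i\tilde f_j^*b=\tilde f_j^*\tilde f_ib$.

They imply $\kappa_i(\tilde f_ib)=\kappa_i(\tilde f_i^*b)=\max\{\kappa_i(b)-1,0\}$.

For $c\in\mathbb Z$ and $h\in\sum\mathbb Zh_i$, define operators on valuations by
$$(F_{i,c}M)(v)=\min_{k\ge0}\{M(f_i^kv)+kc\},\qquad(E_{i,c}M)(v)=\min_{k\ge0}\{M(e_i^kv)+kc\},$$
$$(\tau_hM)(v)=M(v)+\langle h,\operatorname{wt}v\rangle.$$
Clearly $F_{i,c}F_{i,c'}=F_{i,\min(c,c')}$. Also, $F_{i,c}$ fixes $M$ if and only if $M(f_iv)\ge M(v)-c$ for all $v$. The same statements hold for $E$. Finally,
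$$\tau_hF_{i,c}=F_{i,c+\langle h,\alpha_i\rangle}\tau_h,\qquad\tau_hE_{i,c}=E_{i,c-\langle h,\alpha_i\rangle}\tau_h.\tag4$$
Let $\bar s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$.

**Lemma 1.**

(a) $F_{i,c}$ and $E_{j,d}$ commute if $i\ne j$ or $c+d\ge0$.

(b) If $F_{i,c}$ and $E_{i,-c}$ fix $M$, then $M(\bar s_iv)=M(v)-c\langle h_i,\operatorname{wt}v\rangle$.

(c) Under the hypothesis of (b), $F_{i,c-1}M=\tau_{-h_i}E_{i,-c-1}M$.

*Proof.* (a) For $i\ne j$, the operators $f_i$ and $e_j$ commute. For $i=j$, the vector $e_i^kf_i^lv$ is a linear combination of the $f_i^{l-r}e_i^{k-r}v$ with $r\ge0$. Since $kd+lc\ge(k-r)d+(l-r)c$, we get one inequality. The other is symmetric.

(b) Put $m=\langle h_i,\operatorname{wt}v\rangle$. Then $\bar s_iv$ is a combination of vectors $f_i^xe_i^yf_i^zv$ with $x+z-y=m$. Hence $M(\bar s_iv)\ge M(v)-cm$. Applying this to $\bar s_iv$ and using $\bar s_i^2v=\pm v$ gives equality.

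(c) The valuation $M'=F_{i,c-1}M$ is fixed by $F_{i,c-1}$. By (a), it is also fixed by $E_{i,1-c}$. Apply (b) to $M'$ and then to $M$, using $f_i\bar s_i=-\bar s_ie_i$:
$$\begin{aligned}M'(v)&=(c-1)m+\min_k\{M(\bar s_ie_i^kv)+k(c-1)\}\\&=(c-1)m+\min_k\{M(e_i^kv)-c(m+2k)+k(c-1)\}\\&=-m+(E_{i,-c-1}M)(v).\qquad\square\end{aligned}$$

By (4), formulas (1) and (2) are equivalent to
$$M_{\tilde f_ib}=F_{i,\varphi_i(b)-1}M_b,\qquad M_{\tilde f_j^*b}=\tau_{-h_j}E_{j,\varepsilon_j^*(b)-1}M_b.\tag5$$
We construct a family satisfying (5) by induction on the height of $\nu(b)$. At the same time we prove
$$F_{i,\varphi_i(b)}M_b=M_b=E_{i,\varepsilon_i^*(b)}M_b\quad\text{for all }i.\tag6$$
This is clear for $b=1$.

Let $b\ne1$. It has expressions $b=\tilde f_ib'$ and $b=\tilde f_j^*b''$. To define $M_b$ consistently with (5), it suffices to prove, for every such pair of expressions, that
$$F_{i,\varphi_i(b')-1}M_{b'}=\tau_{-h_j}E_{j,\varepsilon_j^*(b'')-1}M_{b''}.\tag7$$

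If $i=j$ and $\kappa_i(b')=0$, then $b'=b''$ by (B1). In this case (7) follows from (6) for $b'$ and Lemma 1(c).

Otherwise (B2) gives $\varepsilon_j^*(b')=\varepsilon_j^*(b)>0$, so $b'=\tilde f_j^*b_0$ for some $b_0$. If $i=j$, then $\kappa_i(b_0)\ge2$. Thus $b''=\tilde f_ib_0$ by (B3). Put $c=\varphi_i(b_0)-1$ and $d=\varepsilon_j^*(b_0)-1$. By (B2), (4) and induction, the two sides of (7) are
$$\tau_{-h_j}F_{i,c}E_{j,d}M_{b_0}\quad\text{and}\quad\tau_{-h_j}E_{j,d}F_{i,c}M_{b_0}.$$
They agree by Lemma 1(a), since $c+d=\kappa_i(b_0)-2\ge0$ when $i=j$.

It remains to prove (6) for $b$. If $\varepsilon_i(b)>0$, the first equality follows from (5). If $\varepsilon_i(b)=0$, write $b=\tilde f_j^*b''$. By (B1), either $i\ne j$ or $\kappa_i(b'')\ge1$. So (B2) and (4) give
$$F_{i,\varphi_i(b)}M_b=\tau_{-h_j}F_{i,\varphi_i(b'')}E_{j,\varepsilon_j^*(b'')-1}M_{b''}.$$
This equals $M_b$ by Lemma 1(a) and (6) for $b''$.

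If $\varepsilon_i^*(b)>0$, the second equality holds because (4) and (5) give $M_b=E_{i,\varepsilon_i^*(b)}\tau_{-h_i}M_{\tilde e_i^*b}$. If $\varepsilon_i^*(b)=0$, write $b=\tilde f_jb'$. Again $i\ne j$ or $\kappa_i(b')\ge1$, so $\varepsilon_i^*(b')=0$. Then $E_{i,0}$ fixes $M_{b'}$ and commutes with $F_{j,\varphi_j(b')-1}$. Hence it fixes $M_b$.

This proves existence, together with (2) and (3). Uniqueness is clear.

## 3. Proof of Theorem A: extremal vectors

For $\varepsilon_i(b)=0$, the Saito reflection is $\sigma_ib=\tilde f_i^{\varphi_i^*(b)}(\tilde e_i^*)^{\varepsilon_i^*(b)}b$. Given any $b$ and a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $b^{(0)}=b$ and
$$n_k=\varepsilon_{i_k}(b^{(k-1)}),\qquad b^{(k)}=\sigma_{i_k}\tilde e_{i_k}^{n_k}b^{(k-1)},\qquad\beta_k=s_{i_1}\cdots s_{i_{k-1}}h_{i_k}.$$

**Proposition 2.** For $\lambda\in P_+$,
$$M_b(v_{w\lambda})=\Big\langle-\nu(b)+\sum_{k=1}^ln_k\beta_k,\ w\lambda\Big\rangle.$$

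*Proof.* Let $v$ have weight $\gamma$, with $f_iv=0$, and put $m=\langle h_i,\gamma\rangle$.

Suppose first that $\varepsilon_i(b)=0$. Put $a=\varepsilon_i^*(b)$, $p=\varphi_i^*(b)$ and $b_0=(\tilde e_i^*)^ab$. Then $\varepsilon_i(b_0)=\varepsilon_i^*(b_0)=0$, so $\kappa_i(b_0)=a+p$. Repeated use of (B3) gives
$$\hat b:=\tilde f_i^pb=(\tilde f_i^*)^a\sigma_ib,\qquad\kappa_i(\hat b)=0.$$
By (1), $M_{\hat b}(v)=M_b(v)$. By (2), $N_{\hat b}(\bar s_iv)=N_{\sigma_ib}(\bar s_iv)$. By (6), Lemma 1(b) applies to $M_{\hat b}$. Hence
$$N_{\sigma_ib}(\bar s_iv)=M_b(v)-m\varphi_i(\hat b)+\langle\nu(\hat b),\gamma-m\alpha_i\rangle=N_b(v),$$
because $\varepsilon_i(\hat b)=p$ and $\nu(\hat b)=\nu(b)+ph_i$.

Now let $b$ be arbitrary, and take $i=i_1$ and $v=v_{w\lambda}$. Together with (1), the last equality gives
$$N_b(v_{w\lambda})=n_1\langle h_{i_1},w\lambda\rangle+N_{b^{(1)}}(v_{s_{i_1}w\lambda}).$$
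Induct on $l$, starting from $N_b(v_\lambda)=0$, which follows from (2). $\square$

The cases $w=e$ and $w=s_i$ give
$$M_b(v_\lambda)=-\langle\nu(b),\lambda\rangle,\qquad M_b(v_{\Lambda_i})-M_b(v_{s_i\Lambda_i})=\varphi_i(b).\tag8$$
In finite type, the $n_k$ for $w=w_0$ form the Lusztig datum of $b$ [S1]. By [K1], the MV polytope of $b$ has vertices $\mu_w=-\nu(b)+\sum_{k\le l}n_k\beta_k$, and $M_{w\Lambda_i}=\langle\mu_w,w\Lambda_i\rangle$. This completes the proof of Theorem A. It also proves Theorem C(1) in finite type.

## 4. Proof of Theorem B

Let $\mathfrak g$ be of finite type. A *pseudo-Weyl polytope* is a set $\{x:\langle x,\gamma\rangle\ge M_\gamma\text{ for all }\gamma\}$ for which all the edge lengths
$$-M_{w\Lambda_i}-M_{ws_i\Lambda_i}-\sum_{k\ne i}\langle h_k,\alpha_i\rangle M_{w\Lambda_k}\tag9$$
are nonnegative. Its vertices $\mu_w$ are given by $\langle\mu_w,w\Lambda_i\rangle=M_{w\Lambda_i}$. MV polytopes are those that also satisfy the tropical Plücker relations [K1].

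The AM conjecture [K2, §5] says that, for every MV polytope $P$ and every $j$, the polytope $\tilde f_jP$ is the smallest pseudo-Weyl polytope $Q$ such that:

1. $\mu_w(Q)=\mu_w(P)$ whenever $s_jw<w$;
2. $\mu_e(Q)=\mu_e(P)-h_j$;
3. $\mu_w(P)\in Q$ whenever $s_jw>w$;
4. $s_j\mu_w(P)+ch_j\in Q$ whenever $s_jw<w$ and $\langle\mu_w(P),\alpha_j\rangle\ge c$.

Formula (AM) implies the conjecture [K2, Proposition 5.3]. The terms of (AM) are the first and last finite terms of (1). So Theorem A gives $\le$ in (AM), with equality when $m\le1$. This covers type $A$.

### Rank two

Let $m=\langle h_j,\gamma\rangle\ge2$ and $u_l=f_j^lv_\gamma$. By (1), formula (AM) follows once we know, for all $b$, that
$$M_b(u_l)\ge\tfrac{m-l}mM_b(u_0)+\tfrac lmM_b(u_m)\qquad(0<l<m).\tag{10}$$

Suppose first that $f_ku_l=0$ for $k\ne j$ and $0<l<m$. Then $F_{k,c}$ preserves (10), since it fixes the interior values and does not increase the end values.

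The operator $F_{j,c}$ also preserves (10). It replaces $g(l)=M(u_l)+lc$ by $g'(l)=\min_{l'\ge l}g(l')$. The chord $L$ joining the end values of $g'$ is nondecreasing and lies below the chord of $g$. Hence $g(l')\ge L(l')\ge L(l)$ for $l'\ge l$. So under this supposition (10) holds for all $b$, by induction.

Let $\alpha_1$ be the short simple root. In $B_2$ the only case with $m\ge2$ is $(j,\gamma)=(1,\alpha_1)$, in the five-dimensional module, and the supposition holds. In $G_2$ the cases are
$$(1,\alpha_1),\qquad(1,-\alpha_2),\qquad(1,3\alpha_1+\alpha_2),\qquad(2,\alpha_2).$$
The supposition holds in the first two cases, by inspection of weights. The third follows from the second by the Chevalley involution, since (10) for $M_b$ is equivalent to (10) for $N_b$.

In the last case we must show $2M_b(h_2)\ge M_b(e_2)+M_b(f_2)$ in the adjoint module. View a monomial in (3) as a weakly increasing sequence of positions in $\{1,\dots,r\}$. If the monomial does not kill $h_2$, its letters form a prefix of $21112$ or of $12112$. Denote its positions by the corresponding prefix of $(p,q,x,y,z)$. Use the following sequences, omitting absent positions.

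| Letters applied to $h_2$ | Positions for $e_2$ | Positions for $f_2$ |
|---|---|---|
| $21112$ | $p,p,q,x,y,z$ | $q,x,y,z$ |
| $12112$ | $q,q,x,y,y,z$ | $p,p,x,z$ |

The resulting words are prefixes of $221112$ and $1112$, so they do not kill $e_2$ and $f_2$ respectively. Together they use each original position twice. This proves the inequality.

### All other types

Suppose that $\mathfrak g$ has rank at least three and is not of type $A$. Choose nodes $j,k$ joined by a simple edge. The dominant root conjugate to $\alpha_j$ is a fundamental weight in each of the types $B,C,D,E,F$. So $\gamma=\alpha_j$ is a chamber weight. The vector $v_\gamma$ generates the adjoint module of the $\mathfrak{sl}_3$ attached to $\{j,k\}$.

Take $b=\tilde f_k^21$. By (3), the values of $M_b$ on $v_\gamma,f_jv_\gamma,f_j^2v_\gamma$ are $0,-2,-2$. Also $c=\varphi_j(b)-1=1$. The three terms of (1) are therefore $0,-1,0$, and
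$$M'_\gamma=\min\{M_\gamma,\ M_{s_j\gamma}+2c\}-1.\tag{11}$$

Let $\Omega=\sum_\beta[-\beta,0]$, the Minkowski sum over the positive coroots. This permutohedron has all edge lengths equal to $1$. Its datum is $-\langle\rho^\vee,\Lambda_i+\delta\rangle$ for $\delta\in W\Lambda_i$, where $\rho^\vee$ is the half-sum of the positive coroots.

The tropical Plücker relations are invariant under translation. They are also homogeneous, that is, invariant under adding a constant to all $M_\delta$ in one $W$-orbit. So adding $\Omega$ preserves MV polytopes and adds $(1,\dots,1)$ to every Lusztig datum. This operation commutes with $\tilde f_j$, which raises the first Lusztig coordinate for a word beginning with $j$. It lowers $c$ by $1$ and preserves (11).

Let $P$ be the sum of $\Omega$ and the MV polytope of $b$:
$$P=\Omega+[-2h_k,0].$$
Now let $M,M'$ denote the data of $P$ and $\tilde f_jP$. Define $M''_\gamma=M'_\gamma+1$, and $M''_\delta=M'_\delta$ for $\delta\ne\gamma$. Every length (9) is at least $1$ for $M'$ and decreases by at most $1$. Thus $M''$ defines a pseudo-Weyl polytope $Q\subsetneq\tilde f_jP$. By (11), $M''$ still satisfies the inequality $\le$ in (AM).

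We check the four conditions for $Q$. Conditions 1 and 2 hold for $\tilde f_jP$. They hold for $Q$ because $\gamma\ne w\Lambda_i$ when $w=e$ or $s_jw<w$. Condition 3 holds because $M''\le M$.

For condition 4, let $x\in P$ with $\langle x,\alpha_j\rangle\ge c$. Let $\delta$ be a chamber weight and $m=\langle h_j,\delta\rangle$. If $m\le0$, then
$$\langle s_jx+ch_j,\delta\rangle\ge\langle x,\delta\rangle\ge M''_\delta.$$
If $m>0$, then
$$\langle s_jx+ch_j,\delta\rangle\ge M_{s_j\delta}+mc\ge M''_\delta.$$
So $\tilde f_jP$ is not the smallest polytope satisfying 1–4. $\square$

## 5. Proof of Theorem C

**Lemma 3.** The restrictions of $M_b$ to all $V(\mu)$, $\mu\in P_+$, determine $b$. So do the restrictions of $N_b$ to all $V(-\mu)$.

*Proof.* By the Chevalley involution, it suffices to prove the first assertion. The Cartan product makes $R=\bigoplus_{\mu\in P_+}V(\mu)$ a commutative domain on which $\mathfrak g$ acts by derivations. Call an element *homogeneous* if it is a weight vector of one summand.

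We claim that $M_b(uv)=M_b(u)+M_b(v)$ for homogeneous $u,v$. This holds for $b=1$. Suppose that it holds for $M$. Let $k,l$ be the largest indices attaining the minima that define $F_{i,c}M(u)$ and $F_{i,c}M(v)$. In the Leibniz expansion of $f_i^{(k+l)}(uv)$, the term $f_i^{(k)}u\cdot f_i^{(l)}v$ has strictly smaller value than the others. This gives $F_{i,c}M(uv)\le F_{i,c}M(u)+F_{i,c}M(v)$. The Leibniz rule also gives the reverse inequality, and the claim follows.

Fix $i$, and put $q=f_iv_{\Lambda_i}$ and $z=v_{\Lambda_i}/q$. Extend $M_b$ multiplicatively to homogeneous elements of $R[q^{-1}]$. We have $f_iq=0$ and $f_iz=1$, and $M_b(z)=\varphi_i(b)$ by (8). For homogeneous $v\in R$, define
$$\pi_k(v)=\sum_{l\ge0}(-z)^lf_i^{(l)}f_i^{(k)}v.$$
Then $f_i\pi_k(v)=0$ and $v=\sum_kz^k\pi_k(v)$. By (6), each $z^k\pi_k(v)$ has value at least $M_b(v)$. Therefore
$$M_b(v)=\min_k\{M_b(\pi_k(v))+k\varphi_i(b)\}.$$
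By (1), $\tilde f_i$ does not change the values on $\ker f_i$. So if $\varepsilon_i(b)>0$, then
$$M_{\tilde e_ib}(v)=\min_k\{M_b(\pi_k(v))+k(\varphi_i(b)+1)\}.$$
With (8), this shows that $M_b|_R$ determines $\nu(b)$, every $\varepsilon_i(b)$, and $M_{\tilde e_ib}|_R$ whenever $\varepsilon_i(b)>0$. Induct on the height of $\nu(b)$. $\square$

For the rest of this section, $\mathfrak g$ is not of finite type, $\lambda,\mu\in P_+$, and $\lambda\ne0$.

**Lemma 4.** Every finite word in $\{1,\dots,n\}$ is a subword of a reduced word $(j_1,\dots,j_l)$ with the following property: for $y=s_{j_l}\cdots s_{j_1}$, there is $\gamma\in W\lambda$ such that $y\mu+\gamma$ is dominant.

*Proof.* Put $x=s_1\cdots s_n$. Let $(i_k)_{k\ge1}$ be the periodic word $1,\dots,n,1,\dots,n,\dots$. All its prefixes are reduced [Sp].

We first show that the restrictions of the $x^d\lambda$, $d\geq0$, to $\sum\mathbb Rh_i$ are distinct. Otherwise $\delta=\lambda-x^p\lambda\in\sum\mathbb N\alpha_i$ vanishes on every $h_i$, for some $p>0$. We have $\delta\ne0$, since $x^p$ lies in no proper standard parabolic subgroup. Connectedness of the Dynkin diagram then forces $\delta$ to have full support. For the invariant form, $(\lambda,\delta)>0$ and $(\delta,\delta)=0$. This contradicts $(x^p\lambda,x^p\lambda)=(\lambda,\lambda)$.

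These restrictions are integral, so their Euclidean norms tend to infinity. Let $\theta_0\ne0$ be a limit point of the normalized restrictions. Put $\theta_k=s_{i_k}\theta_{k-1}$ and $t_k=-\langle h_{i_k},\theta_{k-1}\rangle$. Reducedness gives $t_k\ge0$. From $\theta_k=\theta_{k-1}+t_k\alpha_{i_k}$ we obtain
$$t_k+t_{k+n}=\sum_{k<l<k+n}|\langle h_{i_k},\alpha_{i_l}\rangle|\,t_l.$$
No $n$ consecutive $t_k$ vanish, since $\theta_0\ne0$. So some letter occurs infinitely often with $t_k>0$. By the recurrence the same holds for its neighbours, and hence for every letter.

Delete the letters with $t_k=0$ and call the remaining word $(j_k)$. For $\xi=\theta_0$ and all $k$, we have
$$\langle h_{j_k},s_{j_{k-1}}\cdots s_{j_1}\xi\rangle<0.\tag{12}$$
Keep a finite prefix containing the prescribed word. For a suitable large $d$, the strict inequalities (12) along this prefix also hold for $\xi=\mu+x^d\lambda$.

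This $\xi$ is negative on only finitely many positive real coroots. Each reflection satisfying (12) reduces their number by one. We can therefore extend the prefix, preserving (12), until $y\xi$ is dominant. The resulting word is reduced, since any simple reflection changes that number by at most one. Take $\gamma=yx^d\lambda$. $\square$

**Proposition 5.** For every nonzero weight vector $u\in V(-\mu)$ there is a homogeneous $\mathfrak n^+$-module map $\phi:V(-\mu)\to V(\lambda)$ with $\phi(u)\ne0$.

*Proof.* Choose a monomial in the $f_i$ whose value on $v_\mu$ pairs nontrivially with $u$. Apply Lemma 4 to its word. The Demazure module
$$U(\mathfrak n^+)v_{y\mu}=\mathbb C[f_{j_l}]\cdots\mathbb C[f_{j_1}]v_\mu$$
then pairs nontrivially with $u$. Hence $v_{-y\mu}\in U(\mathfrak n^+)u$, and it suffices to find $\phi$ with $\phi(v_{-y\mu})\ne0$.

We fold a path, as in Littelmann's proof of the PRV conjecture [Li]. Realize the crystal of $V(\lambda)$ by Littelmann paths [Li, Ka3]. It contains the path $t\mapsto t\gamma$, and $\varepsilon_i(\eta)=-\min_t\langle h_i,\eta(t)\rangle$. The upper global basis $G(\eta)$, specialized at $q=1$, satisfies [Ka1, §5]
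$$e_i^{(a)}G(\eta)=G(\tilde e_i^a\eta),\qquad e_i^{a+1}G(\eta)=0\qquad\text{for }a=\varepsilon_i(\eta).$$

For $\mu'\in W\mu$, call $(\mu',\eta)$ *admissible* if, for some $t_0$, the path $p=\mu'+\eta$ is straight on $[0,t_0]$ and dominant on $[t_0,1]$. The pair $(y\mu,\ t\mapsto t\gamma)$ is admissible, with $t_0=1$. We show that for each admissible pair some $\phi$ sends $v_{-\mu'}$ to a nonzero multiple of $G(\eta)$. We use induction on the height of $\mu-\mu'$.

If $\mu'=\mu$, then all of $p$ is dominant. Hence $e_i^{\langle h_i,\mu\rangle+1}G(\eta)=0$ for every $i$. These are the defining relations of the $\mathfrak n^+$-module $V(-\mu)$, so $\phi$ exists.

Otherwise take $t_0$ minimal. Then $t_0>0$, and for some $i$ we have $\langle h_i,p(t_0)\rangle=0$ and $\langle h_i,\mu'\rangle=-a<0$. The function $\langle h_i,\eta(t)\rangle$ increases from $0$ to $a$ on $[0,t_0]$ and is at least $a$ afterwards. Thus $\varepsilon_i(\eta)=0$, and $\tilde f_i^a$ reflects exactly this initial segment.

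The path $s_i\mu'+\tilde f_i^a\eta$ therefore equals $s_ip$ on $[0,t_0]$ and $p$ afterwards. So $(s_i\mu',\tilde f_i^a\eta)$ is admissible. By induction, some $\phi$ sends $v_{-s_i\mu'}$ to $G(\tilde f_i^a\eta)$. Applying $e_i^{(a)}$ completes the step. $\square$

*Proof of Theorem C.* By Proposition 5, a monomial in the $e_i$ kills a weight vector $u\in V(-\mu)$ if and only if it kills every $\phi(u)$. The $e$-version of (3) gives
$$N_b(u)=\min_\phi N_b(\phi(u)).$$
So $N_b|_{V(\lambda)}$ determines $N_b$ on every $V(-\mu)$, and Lemma 3 proves part 2. Part 1 follows, since the fundamental modules determine $\nu(b)$ by (8). The finite type case was proved in §3. $\square$

Now let $\mathfrak g$ be untwisted affine. Points of a double MV cycle $\mathcal Z$ are represented by elements $g\in N^+(\mathbb C((t)))$ [Mu, §2]. For a weight vector $v\in V(\lambda)$, let $D_{\mathcal Z}(v)$ be the generic $t$-adic valuation of $g^{-1}v$.

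**Corollary 6.** For any $0\ne\lambda\in P_+$, the function $D_{\mathcal Z}$ on $V(\lambda)$ determines $\mathcal Z$.

*Proof.* Index the cycles by $B$, using the Braverman–Finkelberg–Gaitsgory crystal structure as in [Mu, §3]. Suppose $\varepsilon_i(b)=0$ and $a\geq1$. Muthiah proves there that a general point of $\mathcal Z_{\tilde f_i^ab}$ is $\exp(pt^{\varphi_i(b)}e_i)[g]$, where $[g]\in\mathcal Z_b$ and $p=p_at^{-a}+\dots+p_1t^{-1}$ are general. Its valuation on $v$ is
$$\operatorname{val}\sum_k(-pt^{\varphi_i(b)})^kg^{-1}e_i^{(k)}v=\min_k\{D_{\mathcal Z_b}(e_i^kv)+k(\varphi_i(b)-a)\}.$$
There is no cancellation, because the leading terms involve distinct powers of $p_a$. By (2) and induction, $D_{\mathcal Z_b}=N_{b^*}$. Apply Theorem C(2). $\square$

## 6. Proof of Theorem D

In this section, modules are finite-dimensional nilpotent modules over the preprojective algebra, and $S_i$ is the simple module at $i$. A *chain of type* $(\mathbf i,\mathbf k)$ in $X$ is a sequence of submodules
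$$X=X^1\supset\dots\supset X^{r+1},\qquad X^s/X^{s+1}\cong S_{i_s}^{k_s}.$$

By [Lu, §12], there is a linear form $\delta_X$ on $U(\mathfrak n^+)_{\underline\dim X}$ whose value on $e_{i_r}^{(k_r)}\cdots e_{i_1}^{(k_1)}$ is the Euler characteristic of the variety of chains of that type. It is nonzero: repeatedly removing a whole isotypic component of the head gives a chain that is the only one of its type.

Choose $\lambda$ with $\langle h_i,\lambda\rangle\ge\dim\operatorname{Hom}(S_i,X)$ for all $i$. Then $\delta_X$ vanishes on each $e_i^{\langle h_i,\lambda\rangle+1}U(\mathfrak n^+)$. So there is a unique $v_X\in V(\lambda)_{\lambda-\underline\dim X}$ with $uv_X=\delta_X(u)v_\lambda$ for all $u\in U(\mathfrak n^+)_{\underline\dim X}$.

Fix an expression for $b$ as in (3), with $a_s=\varepsilon_{i_s}(b_s)$ for all $s$. Let $\ell$ be the minimum of $\sum k_sc_s$ over all chains in $X$ with this word $\mathbf i$. Put $h=\hom(X,Z_b)$.

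**Step 1: $N_{b^*}(v_X)=\ell$.** If $e_{i_r}^{(k_r)}\cdots e_{i_1}^{(k_1)}v_X\ne0$, then a further monomial sends this vector to a nonzero multiple of $v_\lambda$. So a chain of type $(\mathbf i,\mathbf k)$ exists. This gives $N_{b^*}(v_X)\ge\ell$.

Conversely, chains with word $\mathbf i$ are closed under termwise sum and intersection. The function $\sum k_sc_s$ is linear in the numbers $\dim X^s$. So the sum and the intersection of two minimizing chains are again minimizing. The smallest minimizing chain is therefore the only chain of its type. For this type,
$$u\,e_{i_r}^{(k_r)}\cdots e_{i_1}^{(k_1)}v_X=\delta_{X^{r+1}}(u)v_\lambda,$$
which is nonzero for some $u$. Hence $N_{b^*}(v_X)\le\ell$.

**Step 2: parametrizing $Z_b$.** Fix graded spaces $U^1\supset\dots\supset U^{r+1}=0$ of dimensions $\nu(b_s)$. Let $Y_s$ be the variety of module structures on $U^s$ such that, for all $t\ge s$, the space $U^{t+1}$ is a submodule with $\operatorname{Hom}(U^{t+1},S_{i_t})=0$. By the construction of the crystal in [KS], a general point of $Z_b$ is isomorphic to a point of $Y_1$.

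For $T\in Y_s$ and $i=i_s$, write the preprojective relation at $i$ as a complex
$$T_i\xrightarrow{\ \mathrm{out}\ }\bigoplus_{j\to i}T_j\xrightarrow{\ \mathrm{in}\ }T_i,$$
and put $K=\ker(\mathrm{in})$. The cokernel of $\mathrm{in}$ has dimension $a_s$, so $\dim K=\dim U_i^s+c_s$. The map $\mathrm{out}:T_i\to K$ has kernel $\operatorname{Hom}(S_i,T)$ and cokernel $\operatorname{Ext}^1(S_i,T)$. Hence
$$\dim\operatorname{Ext}^1(S_i,T)-\dim\operatorname{Hom}(S_i,T)=c_s.\tag{13}$$

Extending a structure from $U^{s+1}$ to $U^s$ amounts to extending $\mathrm{out}$ to a linear map $U_i^s\to K$. Thus $Y_s$ is a vector bundle of rank $a_s\dim K$ over a nonempty open subset of $Y_{s+1}$. In particular $Y_1$ is irreducible. Its conjugates form an irreducible set containing a dense subset of the component $Z_b$. Therefore $Y_1\subset Z_b$.

**Step 3: $h\ge-\ell$.** Take $T\in Y_1$, with submodules $T^s$ on the spaces $U^s$, and take any chain in $X$. The long exact sequence for $\operatorname{Hom}(-,T^s)$ and (13) give
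$$\dim\operatorname{Hom}(X^s,T^s)\ge\dim\operatorname{Hom}(X^{s+1},T^s)-k_sc_s\ge\dim\operatorname{Hom}(X^{s+1},T^{s+1})-k_sc_s.$$
Sum over $s$ for a minimizing chain.

**Step 4: $h\le d(X)-\ell$.** We adapt a dimension count of Crawley-Boevey [CB]; see also [Fe] for related asymptotic formulas. The variety of pairs $(T,\psi)$, with $T\in Y_1$ and $\psi\in\operatorname{Hom}(X,T)$, has dimension at least $\dim Y_1+h$. Each pair determines a chain $X^s=\psi^{-1}(U^s)$.

Fix such a chain, of type $(\mathbf i,\mathbf k)$. Let $H_s$ be the variety of pairs $(T\in Y_s,\ \psi:X^s\to T)$ with $\psi^{-1}(U^t)=X^t$ for all $t\ge s$. Put $i=i_s$, and choose a complement $C$ to $X_i^{s+1}$ in $X_i^s$.

A point in a fibre of $H_s\to H_{s+1}$ is specified by two maps. The first is $\psi|_C:C\to U_i^s$, which is injective modulo $U_i^{s+1}$. The second is $\mathrm{out}:U_i^s\to K$, which is then already prescribed on $U_i^{s+1}\oplus\psi(C)$. So the fibre has dimension at most
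$$k_s\dim U_i^s+(a_s-k_s)\dim K=a_s\dim K-k_sc_s.$$
Since $H_{r+1}$ is a point, Step 2 gives
$$\dim H_1\le\dim Y_1-\sum k_sc_s\le\dim Y_1-\ell.$$
Every chain refines to a composition series, so the chains form a variety of dimension at most $d(X)$. Hence $h\le d(X)-\ell$.

This proves the two inequalities. Kashiwara's dilation [Ka3] satisfies $(\tilde f_ib)^{[m]}=\tilde f_i^mb^{[m]}$ and $\varphi_i(b^{[m]})=m\varphi_i(b)$. By (3) it multiplies our valuations by $m$. Since $d(X)$ does not depend on $b$, the limit formula follows. $\square$

**The error term cannot be omitted.** Take three arrows $1\to2$. Let $X$ have dimension $(3,3)$, with these arrows acting by a basis of the skew-symmetric matrices and the reverse arrows acting by zero. For $b=\tilde f_1^2\tilde f_21$ we have $(c_1,c_2)=(1,-1)$. Every chain has $k_2\le k_1$, so $\ell=0$. But for general $T\in Z_b$, the space $\operatorname{Hom}(X,T)$ is the left kernel of a nonzero skew-symmetric $3\times3$ matrix. So $h=1$.
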